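\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfW}{\mathbf{W}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\mc}{maxcut}
\newcommand{\Means}{\textsc{Binary $r$-Means}\xspace}
\newcommand{\GFA}{\textsc{Low GF(2)-Rank Approximation}\xspace}
\newcommand{\Bool}{\textsc{Low Boolean-Rank Approximation}\xspace}
\newcommand{\Rig}{\textsc{Matrix Rigidity}\xspace}
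\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{.93\textwidth}{%
\textsc{#1}\\ \emph{Input:} #2\\ \emph{Task:} #3}}\end{center}}

\title{Tight Bounds for Parameterized Low-Rank\\ Binary Matrix Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast one can decide whether a binary $m\times n$ matrix can be made simple by changing at most $k$ entries. Fomin, Golovach and Panolan studied three notions of simplicity, each governed by an integer $r$. They obtained running times $2^{f(r)\sqrt{k\log k}}(nm)^{\Oh(1)}$ and asked for the true dependence on $k$ and $r$. We show that in all three cases the right exponent is $f(r)\sqrt k$, and we find the growth of $f$. Our algorithms are deterministic, and our lower bounds assume the randomized Gap-ETH.
\begin{itemize}
\item \GFA, that is, matrix rigidity over $\F_2$, is solvable in time $2^{\Oh(r\sqrt k)}+(nm)^{\Oh(1)}$. The exponent is optimal up to a constant factor, from $r=1$ up to $r=k^{1/2-\eps}$.
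\item \Bool is solvable in time $2^{\Oh(r2^{r/2}\sqrt k+r2^r)}(nm)^{\Oh(1)}$. The coefficient of $\sqrt k$ cannot be lowered to $2^{(1/2-\eps)r}$.
\item \Means is solvable in time $2^{\Oh((\sqrt{rk}+r)\log 2r)}(nm)^{\Oh(1)}$. The coefficient of $\sqrt k$ cannot be lowered to $r^{1/2-\eps}$.
\end{itemize}
The same method gives an algorithm for matrix rigidity over the reals that is subexponential in $k$.
\end{abstract}

\section{Introduction}

Write $\|\bfA\|_0$ for the number of nonzero entries of a matrix $\bfA$. We are given a binary $m\times n$ matrix $\bfA$ and integers $r\ge1$ and $k\ge0$. The question is whether $\|\bfA-\bfB\|_0\le k$ for some binary matrix $\bfB$ of a prescribed kind. We consider the three problems of Fomin, Golovach and Panolan~\cite{FGP}.

\medskip\noindent\textbf{Problem (A1): \Means.}
Here $\bfB$ has at most $r$ distinct columns. Equivalently, the columns of $\bfA$ are to be split into at most $r$ clusters whose total Hamming distance to their centers is at most $k$.

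\medskip\noindent\textbf{Problem (A2): \GFA.}
Here $\bfB$ has rank at most $r$ over $\F_2$. This is the binary case of the following problem, which goes back to Valiant~\cite{Valiant}.

\problem{Matrix Rigidity over a field $\F$}{A matrix $\bfA\in\F^{m\times n}$ and integers $r,k$.}{Decide whether some $\bfB\in\F^{m\times n}$ of rank at most $r$ satisfies $\|\bfA-\bfB\|_0\le k$.}

\noindent\textbf{Problem (A3): \Bool.}
Here $\bfB$ has Boolean rank at most $r$, that is, its set of ones is a union of at most $r$ combinatorial rectangles.

\medskip
For fixed $r$, all three problems are solvable in time subexponential in $k$~\cite{FGP}. The conclusion of~\cite{FGP} asks for their true complexity in the two parameters. Can (A2) be solved with exponent $\Oh(f(r)\sqrt k)$ for some function $f$? How far from optimal is the known bound for (A3)? Can a running time $f(r)2^{o(\sqrt k)}(nm)^{\Oh(1)}$ be excluded for it? We answer these questions.

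\subsection{Related work}

\noindent\textbf{Exact algorithms.}
Fomin, Lokshtanov, Meesum, Saurabh and Zehavi~\cite{FLMSZ} proved that \Rig is fixed-parameter tractable in $r+k$ over finite fields and over the reals. Their exponent is $f(r)\sqrt k\log k$ over finite fields and at least linear in $k$ over the reals. The exponents of~\cite{FGP} are listed in Table~\ref{tab}. The journal version of that paper sharpens the first two to $\Oh(\sqrt{rk\log(k+r)\log r})$ and $\Oh(r\sqrt{k\log(rk)})$.\footnote{These two bounds are quoted from memory. No proof below depends on them.} Exponents free of $\log k$ are known for feedback arc set in tournaments~\cite{Feige09,KS} and for cluster editing with few clusters~\cite{FKPPV}.

\medskip\noindent\textbf{Hardness.}
Problem (A1) is NP-complete for $r=2$~\cite{Feige14}, and (A2) and (A3) are NP-complete for $r=1$~\cite{Dan,GV}. These reductions enlarge the instance by polynomial factors, so they do not yield a bound of $2^{\Omega(\sqrt k)}$. Under ETH, (A3) needs time doubly exponential in $r$ even for $k=0$~\cite{CIK}. This leaves open whether an exponential function of $r$ has to multiply $\sqrt k$.

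\medskip\noindent\textbf{Approximation.}
For fixed $r$ there are approximation schemes for the three binary problems~\cite{Ban,FGLPS} and for \Rig over the reals~\cite{CA}. Bringmann, Kolev and Woodruff~\cite{BKW} gave an earlier approximation algorithm over the reals, and we use one of their lemmas.

\subsection{Our results and methods}

Table~\ref{tab} shows the results. For \GFA the upper and lower bounds on the exponent agree up to a constant factor whenever $r\le k^{1/2-\eps}$. This range is nearly the largest possible: for $r\ge k^{1/2+\eps}$, the $2^{\Oh(k\log r)}$ branching algorithm of~\cite{FGP} is faster. For the other two problems the bounds determine the coefficient of $\sqrt k$ as $r^{1/2+o(1)}$ and $2^{r/2+o(r)}$. In particular, the coefficient for Boolean rank is about the square root of the one known before. The algorithm for (A2) works over every finite field, and Theorem~\ref{thm:real} extends it to the reals with exponent $\Oh(r^3\sqrt k\log(r+k))$.

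\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & \cite{FGP} & Upper bound & Excluded\\
\hline
(A1) & $r\sqrt{k\log(k+r)}$ & $(\sqrt{rk}+r)\log 2r$, Thm~\ref{thm:means} & $r^{1/2-\eps}\sqrt k+f(r)$, Thm~\ref{thm:lbmeans}\\
\hline
(A2) & $r^{3/2}\sqrt{k\log k}$ & $r\sqrt k$, Thm~\ref{thm:gf} & $o(r\sqrt k)$, Thm~\ref{thm:lbgf}\\
\hline
(A3) & $r2^r\sqrt{k\log k}$ & $r2^{r/2}\sqrt k+r2^r$, Thm~\ref{thm:bool} & $2^{(1/2-\eps)r}\sqrt k+f(r)$, Thm~\ref{thm:lbbool}\\
\hline
\end{tabular}
\caption{Exponents of running times, without constants and polynomial factors. The last column assumes the randomized Gap-ETH, with $\eps>0$ and $f$ arbitrary.}\label{tab}
\end{table}

The algorithms start with iterative compression~\cite{RSV}. It supplies a nearly feasible matrix $\bfB'$, so the unknown difference $\bfD=\bfB-\bfB'$ is both sparse and of low rank. We sort the rows and columns of $\bfD$ by weight and choose bases greedily. We then guess each basis column only on the rows heavier than itself, and symmetrically for basis rows. A column of weight $x$ has $\Oh(k/x)$ heavier rows, so this costs $\Oh(\sqrt k)$ bits whatever $x$ is. The guess does not determine $\bfB$. It does, however, make the objective a sum of terms that each depend on one row or one column.

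The obstacle to lower bounds is that a binary matrix has no neutral entries. A sparse constraint system must be written into a dense matrix whose side is linear in the number of variables. We encode the cut function of a graph on $b$ vertices as a Euclidean norm, and turn that into an $\ell_1$ norm by a random projection~\cite{FLM}. Each edge then carries a signal of order $\sqrt b$. This is just enough to survive the replacement of real weights by biased random signs, a device familiar from hardness proofs for tournaments~\cite{ACN}. Routing the graph through a grid~\cite{Benes} lets many small blocks act as one instance and gives the dependence on $r$.

Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:gf} gives the algorithm over finite fields, and Section~\ref{sec:other} gives the other algorithms. Section~\ref{sec:lb} proves the lower bounds, and Section~\ref{sec:concl} lists open problems.

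\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\bfA_i$ for the $i$-th row of $\bfA$. A \emph{line} is a row or a column, and its \emph{weight} is its number of nonzero entries. We assume $1\le k\le mn$. For $k=0$ our algorithms run within the bounds for $k=1$.

For reals $0<a\le c$, a set of size at most $c$ has at most $(ec/a)^a$ subsets of size at most $a$. Since $a\log(ec/a)=\Oh(\sqrt{ac})$, for all $a,c>0$ we get:
\begin{equation}\label{eq:count}
\text{a space $\F_q^{c'}$ with $c'\le c$ has $q^{\Oh(\sqrt{ac})}$ vectors of weight at most $a$.}
\end{equation}

\subsection{Properties of \Rig}

A size reduction of the following kind appears in~\cite{FLMSZ}. We include a proof.

\begin{lemma}\label{lem:kernel}
Over any field, one can in polynomial time either reject an instance of \Rig or replace $\bfA$ by an equivalent submatrix with at most $(k+1)(k+r)$ rows and at most as many columns.
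\end{lemma}
\begin{proof}
Reject if $\rank\bfA>r+k$. Otherwise, for $j\in[k+1]$ let $S_j$ be a basis of the rows outside $S_1\cup\dots\cup S_{j-1}$, and delete all rows outside these sets. Every deleted row lies in the span of each $S_j$. Any $k$ changes to the remaining rows miss some $S_j$, so the deleted rows can be put back without raising the rank. Then do the same for the columns.
\end{proof}

\subsection{Labels and compression}

All our problems have the following form. We are given nonempty sets $X,Y\subseteq\F^t$. A \emph{solution} gives each row $i$ a \emph{label} $u_i\in X$ and each column $j$ a label $v_j\in Y$. It defines $\bfB=(\langle u_i,v_j\rangle)$ and has \emph{cost} $\|\bfA-\bfB\|_0$.
\begin{itemize}
\item For \Rig, $t=r$ and $X=Y=\F^r$.
\item For \Means, $t=r$, $X=\F_2^r$, and $Y$ is the set of unit vectors.
\item For \Bool, $t=2^r$, and the coordinates of $\F_2^t$ are the sets $S\subseteq[r]$. The set $X$ consists of the unit vectors. The set $Y$ has one vector for each $T\subseteq[r]$, equal to $1$ at $S$ exactly when $S\cap T\neq\emptyset$.
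\end{itemize}

Over finite fields we add the rows of $\bfA$ one at a time and maintain a solution of cost at most $k$. If none exists for the current rows, we reject. When a row is added, we append it unchanged to the current matrix $\bfB$ and call the result the \emph{reference matrix} $\bfB'$. It satisfies $\|\bfA-\bfB'\|_0\le k$, where $\bfA$ now consists of the rows added so far. It has a factorization $\bfB'=(\langle u'_i,v'_j\rangle)$ in dimension $t+1$: old rows get $(u_i,0)$, the new row gets $(0,1)$, and column $j$ gets $v_j$ followed by its entry in the new row. Over $\F_2$ there are at most $|X|+1$ distinct vectors $u_i'$ and at most $2|Y|$ distinct vectors $v'_j$.

The \emph{compression step} is to find, given $\bfB'$, a solution of cost at most $k$ if one exists. For such a solution, $\bfD=\bfB-\bfB'$ has at most $2k$ nonzero entries. The next lemma locates the heavy lines of $\bfD$ in advance.

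\begin{lemma}\label{lem:cand}
In a compression step, let $p=t+1$ if $X=\F^t$, and otherwise let $p$ be the number of distinct rows of $\bfB'$. For every $x>0$ one can compute in polynomial time a set $\mathcal R(x)$ of at most $8pk/x$ rows with the following property. For every minimum-cost solution of cost at most $k$, all rows of $\bfD$ of weight at least $x$ belong to $\mathcal R(x)$. The symmetric statement holds for columns, with sets $\mathcal C(x)$.
\end{lemma}
\begin{proof}
We compute numbers $\lambda_i$ with two properties. For every $y$, at most $py$ rows have $\lambda_i\le y$. For every $i$, some label in $X$ produces, with the column labels of the solution, a row within distance $2k/\lambda_i$ of $\bfB'_i$.

Suppose that $X=\F^t$. Let $S_1$ be a basis of the rows of $\bfB'$, let $S_2$ be a basis of the remaining rows, and so on. Put $\lambda_i=\lambda$ for $i\in S_\lambda$. Zero rows get $\lambda_i=\infty$ and use the label $0$. A row $i\in S_\lambda$ lies in the span of each of $S_1,\dots,S_\lambda$. One of these sets contains at most $2k/\lambda$ nonzero entries of $\bfD$. Write $\bfB'_i=\sum_a c_a\bfB'_a$ over that set, and use the label $\sum_a c_au_a$.

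Otherwise let $\lambda_i$ be the number of rows of $\bfB'$ equal to $\bfB'_i$. One of them has weight at most $2k/\lambda_i$ in $\bfD$, and we use its label.

Let $e_i=\|\bfA_i-\bfB'_i\|_0$. As the solution is optimal, $\|\bfA_i-\bfB_i\|_0\le e_i+2k/\lambda_i$, so $\|\bfD_i\|_0\le 2e_i+2k/\lambda_i$. Hence we may take $\mathcal R(x)=\{i: e_i\ge x/4\text{ or }\lambda_i\le 4k/x\}$. Its size is at most $4k/x+4pk/x$.
\end{proof}

\section{Optimal algorithm for \GFA}\label{sec:gf}

\begin{theorem}\label{thm:gf}
\Rig over $\F_q$ is solvable deterministically in time $q^{\Oh(r\sqrt k)}+(nm\log q)^{\Oh(1)}$. In particular, \GFA is solvable in time $2^{\Oh(r\sqrt k)}+(nm)^{\Oh(1)}$.
\end{theorem}

The first two lemmas hold over any field and for any $X$ and $Y$. Fix a matrix $\bfB'=(\langle u'_i,v'_j\rangle)$ and an integer $K\ge 1$, which will bound $\|\bfD\|_0$. Put $L=\lfloor\log K\rfloor+1$. The \emph{extension} of a label $u$ of row $i$ is $\hat u=(u,u'_i)$, and that of a label $v$ of column $j$ is $\hat v=(v,-v'_j)$. Extensions lie in a space $\F^\rho$, and every solution satisfies
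\[
\bfD_{ij}=\bfB_{ij}-\bfB'_{ij}=\langle \hat u_i,\hat v_j\rangle .
\]

\medskip\noindent\textbf{Certificates.}
A \emph{height} is an integer in $\{0,\dots,2L+1\}$. Heights are always odd on the row side and even on the column side. A \emph{certificate} consists of the following data.
\begin{itemize}
\item[(C1)] At most $\rho$ \emph{row generators} and at most $\rho$ \emph{column generators}. Each is a vector in $\F^\rho$ with a height.
\item[(C2)] A set of \emph{marked} lines, each with a height.
\item[(C3)] A value $\delta(i,g)\in\F$ for every marked row $i$ and every column generator $g$ of smaller height. Likewise, a value $\delta(j,g)$ for every marked column $j$ and every row generator $g$ of smaller height.
\end{itemize}
For unmarked lines all values $\delta$ are taken to be $0$. An \emph{option} for row $i$ is a label $u\in X$ together with an odd height $h$ such that
\begin{itemize}
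\item[(i)] if $i$ is marked, then $h$ is its height;
\item[(ii)] $\hat u$ lies in the span of the row generators of height at most $h$;
\item[(iii)] $\langle\hat u,g\rangle=\delta(i,g)$ for every column generator $g$ of height less than $h$.
\end{itemize}
Options for columns are defined symmetrically.

\begin{lemma}\label{lem:sep}
Fix a certificate in which every line has an option. The entries can be given \emph{owners} so that, under any choice of options, each entry of $\bfB$ is either constant or a function of the option of its owner alone. For finite $X$ and $Y$, a cheapest solution made of options can therefore be found in time $(|X|+|Y|)(\rho nm\log 2K)^{\Oh(1)}$.
\end{lemma}
\begin{proof}
Let row $i$ and column $j$ take options with heights $h_i$ and $h_j$. These differ in parity. Suppose that $h_i>h_j$. By (ii), $\hat v_j=\sum_g\beta_g g$, where $g$ ranges over column generators of height at most $h_j$. By (iii) for row $i$,
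\begin{equation}\label{eq:entry}
\bfD_{ij}=\sum_g\beta_g\,\delta(i,g).
\end{equation}
The right side does not involve the label of $i$, and it is zero if $i$ is unmarked. The case $h_i<h_j$ is symmetric.

If neither line is marked, then $\bfD_{ij}=0$ and the entry needs no owner. If both are marked, their heights are fixed, and the lower line is the owner. If exactly one is marked, the unmarked line is the owner. Indeed, its option decides which line is higher. If the unmarked line is higher, then $\bfD_{ij}=0$, and otherwise \eqref{eq:entry} or its symmetric version applies.

Thus the cost is a constant plus one term for each line. Each line takes an option that minimizes the number of errors among the entries it owns.
\end{proof}

Now fix a solution with $\|\bfD\|_0\le K$. The \emph{level} of a line is the least $\ell\ge0$ such that its weight in $\bfD$ is less than $2^\ell$. Give a row of level $\ell$ the height $2\ell+1$ and a column of level $\ell$ the height $2\ell$.

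\begin{lemma}\label{lem:exist}
There is a certificate in which the labels of this solution, with these heights, are options, and which has the following properties.
\begin{itemize}
\item[(a)] The row generators are the extended labels of some rows, they have the heights of those rows, and they span all extended row labels.
\item[(b)] No row of level $0$ is marked. At most $\min\{\rho2^\ell,\,2K/2^\ell\}$ rows of level $\ell\ge1$ are marked.
\item[(c)] A generator of level $\ell$ has fewer than $2^\ell$ nonzero values $\delta$.
\end{itemize}
Properties (a) and (b) also hold for columns.
\end{lemma}
\begin{proof}
Scan the rows by nondecreasing height, and make $\hat u_i$ a generator if it is outside the span of the earlier generators. Do the same for the columns. This gives (a) and (ii).

Mark a row if $\bfD$ has a nonzero entry where it meets a generator column of smaller height, and mark columns symmetrically. Let the values $\delta$ be the corresponding entries of $\bfD$. This gives (i), (iii) and (c).

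A marked row of level $\ell$ meets, in a nonzero entry, one of at most $\rho$ generator columns of level at most $\ell$. Each of these has weight less than $2^\ell$, so there are at most $\rho2^\ell$ such rows. Each such row has weight at least $2^{\ell-1}$, so there are also at most $2K/2^\ell$ of them. The argument for columns is the same.
\end{proof}

\begin{lemma}\label{lem:enum}
Consider a compression step over $\F_q$ with $K=2k$ and $\rho=2t+1$. Let $p$ be the larger of the two values of $p$ that Lemma~\ref{lem:cand} assigns to rows and to columns. For a minimum-cost solution of cost at most $k$, the parts of the certificate of Lemma~\ref{lem:exist} can be found by enumerating
\begin{enumerate}
\item $2^{\Oh(\rho)}k^{\Oh(1)}$ choices for the heights of the generators;
\item $2^{\Oh(\sqrt{\rho k}\log 2p)}$ choices for {\rm(C2)}, each with $\Oh(\sqrt{\rho k})$ marked lines;
\item for each of these, $q^{\Oh(\rho\sqrt k)}$ choices for {\rm(C3)}.
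\end{enumerate}
\end{lemma}
\begin{proof}
On each side the heights of the generators form a nondecreasing sequence of length at most $\rho$ with $L+1$ possible values. This gives the first bound.

For the second, let $x=2^\ell$ with $\ell\ge1$, and let $x_0=2\sqrt{k/\rho}$. The marked rows of level $\ell$ form a subset of size at most $\min\{\rho x,4k/x\}$ of $\mathcal R(x/2)$, and $|\mathcal R(x/2)|\le 16pk/x$. The logarithm of the number of such subsets is at most
\[
\rho x\log\bigl(4ep\,(x_0/x)^2\bigr)\quad\text{if }x\le x_0,
\qquad
\frac{4k}{x}\log(4ep)\quad\text{if }x>x_0 .
\]
Summed over the powers of two, both expressions give $\Oh(\rho x_0\log 2p)=\Oh(\sqrt{\rho k}\log 2p)$. In the same way, $\sum_x\min\{\rho x,4k/x\}=\Oh(\sqrt{\rho k})$. Columns are handled identically.

For the third, a generator of level $0$ has only zero values. A generator of level $\ell\ge1$ has values only at marked lines of level at least $\ell$ on the other side. There are at most $8k/2^\ell$ of these, and fewer than $2^\ell$ of the values are nonzero. By \eqref{eq:count} there are $q^{\Oh(\sqrt k)}$ possibilities for each of the at most $2\rho$ generators.
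\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gf}]
Apply Lemma~\ref{lem:kernel}, so that $m,n\le N:=(k+1)(k+r)$. If $k\le r$, try all ways of changing at most $k$ entries. This takes time $(qr)^{\Oh(k)}\le q^{\Oh(r\sqrt k)}$.

Let $k>r$. In each compression step we enumerate the following:
\begin{itemize}
\item the sets $I$ of generator rows and $J$ of generator columns, of size at most $\rho=2r+1$;
\item the submatrix $\bfB[I,J]$, as a matrix of rank at most $r$ within distance $k$ of $\bfA[I,J]$;
\item the data of Lemma~\ref{lem:enum}.
\end{itemize}
We compute a rank factorization of $\bfB[I,J]$ and pad its vectors with zeros to length $r$. Their extensions serve as the generators. We apply Lemma~\ref{lem:sep} to each resulting certificate, and return a solution of cost at most $k$ if we find one.

\medskip\noindent\textbf{Correctness.}
Every solution returned is valid. Suppose that a minimum-cost matrix $\bfB$ has cost at most $k$, and let $r_0$ be its rank. Take its labels from a rank factorization $\bfB=\mathbf{UV}$ of inner dimension $r_0$, padded with zeros. By Lemma~\ref{lem:exist}(a), the labels of $I$ span $\F^{r_0}$, and so do those of $J$. They therefore form a rank factorization of $\bfB[I,J]$.

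The factorization we compute differs from this one by an invertible $r_0\times r_0$ matrix $\mathbf G$. Replacing $\mathbf U,\mathbf V$ by $\mathbf{UG},\mathbf G^{-1}\mathbf V$ changes neither $\bfD$ nor the linear dependencies among the extended labels. So one of the enumerated certificates is that of a minimum-cost solution, and Lemma~\ref{lem:sep} finds a solution that is no more expensive.

\medskip\noindent\textbf{Running time.}
There are $N^{\Oh(r)}=k^{\Oh(r)}\le 2^{\Oh(r\sqrt k)}$ choices of $I$ and $J$. By \eqref{eq:count} there are $q^{\Oh(\rho\sqrt k)}$ choices of $\bfB[I,J]$. Lemma~\ref{lem:enum} applies with $p=r+1$, and $\sqrt{\rho k}\log 2p=\Oh(r\sqrt k)$. Each certificate takes time $q^{\Oh(r)}N^{\Oh(1)}$, and there are at most $N$ compression steps.
\end{proof}

\section{Algorithms for Boolean rank, \Means and real matrices}\label{sec:other}

\subsection{Algorithm for \Bool}

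\begin{theorem}\label{thm:bool}
\Bool is solvable deterministically in time $2^{\Oh(r2^{r/2}\sqrt k+r2^r)}(nm)^{\Oh(1)}$.
\end{theorem}
\begin{proof}
Here $|X|=|Y|=2^r$, and both $\rho$ and $p$ are $\Oh(2^r)$. Consider a compression step. A generator consists of a label and one of the $\Oh(2^r)$ distinct reference vectors, so the generators can be chosen in $2^{\Oh(r2^r)}$ ways. We enumerate their heights and (C2) by Lemma~\ref{lem:enum}, which gives $2^{\Oh(2^r+r2^{r/2}\sqrt k)}k^{\Oh(1)}$ choices.

There are $\Oh(2^{r/2}\sqrt k)$ marked lines. We guess their labels, in $2^{\Oh(r2^{r/2}\sqrt k)}$ ways, and compute (C3) from these labels and the generators. Lemmas~\ref{lem:sep} and~\ref{lem:exist} finish the step.
\end{proof}

\subsection{Algorithm for \Means}

For clustering it is cheaper to describe each center separately.

\begin{theorem}\label{thm:means}
\Means is solvable deterministically in time $2^{\Oh((\sqrt{rk}+r)\log 2r)}(nm)^{\Oh(1)}$.
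\end{theorem}
\begin{proof}
In a compression step, $\bfB'$ has at most $2r$ distinct columns, which we call \emph{old centers}. Lemma~\ref{lem:cand} gives sets $\mathcal R(x)$ and $\mathcal C(x)$ of size $\Oh(rk/x)$. Take a minimum-cost solution, of cost at most $k$, in which each center is the coordinatewise majority of its cluster, with ties broken towards $0$.

Let the $s$-th nonempty cluster have $n_s$ columns and center $c$. Let $c'$ be an old center nearest to $c$, at distance $d_s$. Every column of the cluster has weight at least $d_s$ in $\bfD$. So the numbers $k_s=n_sd_s$ sum to at most $2k$. We describe $c$ in one of three ways.
\begin{itemize}
\item If $d_s=0$, then $c=c'$.
\item If $d_s>n_s$, we name the cluster. It is a set of $n_s$ columns in $\mathcal C(d_s)$, and it determines $c$.
\item If $1\le d_s\le n_s$, let $c''$ be an old center that $\bfB'$ uses on at least $n_s/2r$ columns of the cluster. Every row in which $c$ and $c''$ differ lies in $\mathcal R=\mathcal R(n_s/2r)$. Hence $c'$ and $c''$ differ in at most $2|\mathcal R|$ rows. Given $c'$ and $c''$, we name the $d_s$ rows in which $c$ differs from $c'$. They lie in a known set of size at most $3|\mathcal R|=\Oh(r^2k/n_s)$.
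\end{itemize}
In the last two cases we choose $\min\{n_s,d_s\}\le\sqrt{k_s}$ elements, and the number of choices is at most $(Cr^2k/k_s)^{\sqrt{k_s}}$ for a constant $C$. We have $\sum_s\sqrt{k_s}\le\sqrt{2rk}$ and $\sqrt{k_s}\log(k/rk_s)\le\Oh(\sqrt{k/r})$. Therefore
\[
\sum_{s:\,k_s>0}\sqrt{k_s}\,\log\frac{Cr^2k}{k_s}
=\sum_{s:\,k_s>0}\sqrt{k_s}\Bigl(\log(Cr^3)+\log\frac{k}{rk_s}\Bigr)
\le\Oh(\sqrt{rk}\log 2r).
\]
We also guess the centers $c',c''$ and, where $d_s\ge1$, the numbers $n_s,d_s\le 2k$. This gives $(2rk)^{\Oh(r)}\le2^{\Oh(r\log 2r+\sqrt{rk})}$ choices. For each resulting set of centers we assign every column to a nearest center and check the cost.
\end{proof}

\subsection{Algorithm for \Rig over the reals}

\begin{theorem}\label{thm:real}
For a rational matrix $\bfA$ of bit size $|\bfA|$, \Rig over $\mathbb R$ is solvable in time $2^{\Oh(r^3\sqrt k\log(r+k))}|\bfA|^{\Oh(1)}$.
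\end{theorem}

We use two known facts. First, if a real matrix with at least $r$ columns is within distance $k$ of rank at most $r$, then it is within distance $(r+1)k$ of a matrix whose columns lie in the span of $r$ of its own columns~\cite[Section~3.1]{BKW}. Second, the realizable sign patterns of $s$ rational polynomials of degree at most $d$ in $\nu$ real variables can be listed in time $(2sd)^{\Oh(\nu)}$ times a polynomial in their bit size~\cite[Chapter~13]{BPR}.

\begin{proof}
By Lemma~\ref{lem:kernel} we may assume that $r<n$ and $m,n\le N=(k+1)(k+r)$. Try every set of $r$ columns, and approximate each column of $\bfA$ optimally in their span. For this it suffices to solve every subsystem of at most $r$ of the equations. In time $N^{\Oh(r)}|\bfA|^{\Oh(1)}$ we either reject or obtain a rational matrix $\bfB'$ of rank at most $r$ with $\|\bfA-\bfB'\|_0\le(r+1)k$. We use it as the reference matrix, with $K=(r+2)k$ and $\rho=2r$.

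In the certificate of Lemma~\ref{lem:exist}, a generator of level $\ell$ has at most $\min\{2^\ell,2K/2^\ell\}\le\sqrt{2K}$ nonzero values, and every marked line carries a nonzero value. We guess the generator lines, the positions of the nonzero values, and the heights of all generators and marked lines. There are $N^{\Oh(r\sqrt K)}$ choices. The labels of the generators and the nonzero values are treated as $\nu=\Oh(r^2+r\sqrt K)=\Oh(r^2\sqrt k)$ real variables.

Fix a line and a height. Write its extended label as a combination of the generators permitted by (ii), with at most $\rho$ unknown coefficients. Being an option is then a system of linear equations in these coefficients. By \eqref{eq:entry}, so is being correct on a given owned entry. The entries of these equations are polynomials of degree at most $2$ in the $\nu$ variables.

Which subsystems are solvable depends only on which minors of order at most $\rho+1$ of the augmented matrix vanish. Given this information, we find the least number of errors of the line in time $N^{\Oh(r)}$. Indeed, we try each solvable subsystem of at most $\rho$ equations that implies the option constraints, and count the further equations it implies.

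Altogether there are $N^{\Oh(r)}$ minors, of degree $\Oh(r)$. We list their sign patterns in time $N^{\Oh(r\nu)}|\bfA|^{\Oh(1)}$. We accept if, for some pattern, every line has an option and the total cost given by Lemma~\ref{lem:sep} is at most $k$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

The randomized Gap-ETH~\cite{Dinur16,MR} concerns 3-CNF formulas with $N$ variables and $\Oh(N)$ clauses. It asserts that, for some constants $\delta,\gamma>0$, no randomized algorithm running in time $\Oh(2^{\delta N})$ distinguishes satisfiable formulas from those in which every assignment violates a $\gamma$ fraction of the clauses. The linear-size gap-preserving reductions of Papadimitriou and Yannakakis~\cite{PY} give the form that we use.

\begin{proposition}\label{prop:gap}
Under the randomized Gap-ETH there are constants $d\ge2$ and $\gamma,\delta_0>0$ with the following property. No bounded-error randomized algorithm running in time $\Oh(2^{\delta_0N})$, given an integer $\theta$ and an $N$-vertex graph $H$ of maximum degree at most $d$, distinguishes $\mc(H)\ge\theta$ from $\mc(H)\le\theta-\gamma N$.
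\end{proposition}

Throughout this section $(H,\theta)$ is such an instance, $N$ is large, and hidden constants may depend on $d$ and $\gamma$. All lower bounds hold against bounded-error randomized algorithms. Real numbers are rounded to $\Oh(\log N)$ bits, which changes the payoffs defined below by less than $1$.

\subsection{Routing, gadgets and games}

We first lay $H$ out on a grid. A permutation of a product set is \emph{axial} if there is one coordinate outside of which it changes nothing.

\begin{lemma}\label{lem:route}
Let $\Omega$ be a product of $\kappa\ge2$ finite sets with $|\Omega|\ge N$. In polynomial time one can construct a set $\Lambda$ of $\Oh(\kappa)$ \emph{layers}, a set of $\Oh(\kappa)$ \emph{arcs}, and a graph $H'$ on $\Lambda\times\Omega$ of maximum degree at most $d$ such that:
\begin{itemize}
\item each arc is an ordered pair $a=(\lambda,\lambda')$ of distinct layers and has an axial permutation $\phi_a$ of $\Omega$;
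\item each edge of $H'$ joins $(\lambda,\omega)$ to $(\lambda',\phi_a(\omega))$ for some arc $a=(\lambda,\lambda')$ and some $\omega$;
\item $\mc(H')=\mc(H)+(2\kappa-2)|E(H)|$.
\end{itemize}
\end{lemma}
\begin{proof}
Every permutation $\pi$ of $\Omega=\Omega_1\times\Omega'$ is a composition of $2\kappa-1$ axial permutations~\cite{Benes}. To see this, for each $\omega$ draw an edge from the $\Omega'$-part of $\omega$ to that of $\pi(\omega)$. The resulting bipartite multigraph is $|\Omega_1|$-regular, so it has a proper edge coloring with color set $\Omega_1$. Change the first coordinate of each point to its color, permute each slice recursively, and then correct the first coordinate.

Place $V(H)$ inside $\Omega$ and split $E(H)$ into $2d$ matchings. For each matching, decompose the permutation that swaps the ends of its edges. Create a cycle of $2\kappa-1$ arcs that starts and ends in a common layer $0$ and otherwise uses new layers, and put the axial permutations on these arcs in order. For each edge of the matching, follow one of its ends around the cycle. This gives a path of length $2\kappa-1$ between the copies of its two ends in layer $0$. The paths are internally disjoint and of odd length, which gives the formula for $\mc(H')$.
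\end{proof}

The next lemma expresses the cut function of a sparse graph by a dense matrix of linear size. For $\xi\in\{\pm1\}^b$, let $\cut_F(\xi)$ count the edges of $F$ whose ends get different signs.

\begin{lemma}\label{lem:gadget}
For every $\eta\in(0,1)$ there are integers $C=\Oh(\eta^{-5})$, $M$ and $b_0$ such that the following holds for $b\ge b_0$. Given any family of $b$-vertex graphs $F$ of maximum degree at most $d$, one can sample in polynomial time matrices $\bfW^F\in[-1,1]^{b\times Cb}$ such that, with probability at least $0.95$, for all $F$ and all $\xi\in\{\pm1\}^b$,
\[
\Bigl|\,\|\xi^\intercal\bfW^F\|_1-2Mb^{3/2}-\sqrt b\,\cut_F(\xi)\Bigr|\le\eta b^{3/2}.
\]
\end{lemma}
\begin{proof}
Let $M=\lceil d^2/\eta\rceil$, $M'=M+d$ and $C=\lceil 10^3M'^3/\eta^2\rceil$. Draw one uniformly random matrix $\Gamma\in\{\pm1\}^{M'b\times Cb}$ for the whole family.

A sum of $a$ random signs has expected absolute value $\sqrt{2a/\pi}+\Oh(1)$. So for $z\in\{0,\pm1\}^{M'b}$, the expectation of $\|z^\intercal\Gamma\|_1$ is $Cb(\sqrt{2\|z\|_0/\pi}+\Oh(1))$. Changing one entry of $\Gamma$ changes this norm by at most $2$. By McDiarmid's inequality, a deviation larger than $3M'\sqrt C\,b^{3/2}$ has probability at most $2e^{-4.5M'b}$. With probability at least $0.95$, no such deviation occurs for any of the $3^{M'b}$ vectors $z$.

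Let $z(\xi)\in\{0,\pm1\}^{M'b}$ list $M$ copies of every $\xi_v$, then $(\xi_u-\xi_v)/2$ for every edge $uv$ of $F$, and then zeros. It is linear in $\xi$, and $\|z(\xi)\|_0=Mb+\cut_F(\xi)$. Define $\bfW^F$ by
\[
\xi^\intercal\bfW^F=\frac{\sqrt{2\pi M}}{C}\,z(\xi)^\intercal\Gamma .
\]
Its entries are at most $\sqrt{2\pi M}M'/C\le1$ in absolute value. The norm $\|\xi^\intercal\bfW^F\|_1$ is within $\eta b^{3/2}/4+\Oh(\sqrt Mb)$ of $2b\sqrt{M(Mb+\cut_F(\xi))}$. By Taylor's formula and $\cut_F(\xi)\le db$, the latter is within $d^2b^{3/2}/4M\le\eta b^{3/2}/4$ of $2Mb^{3/2}+\sqrt b\,\cut_F(\xi)$. For large $b$ the errors sum to at most $\eta b^{3/2}$.
\end{proof}

We call $\bfW^F$ the \emph{gadget} of $F$.

A \emph{game} has rows and columns, each with a finite set of labels, and a set of \emph{present} entries. A present entry $(i,j)$ has a coefficient in $[-1,1]$, and a sign in $\{\pm1\}$ that is a function of the labels of $i$ and $j$. A \emph{strategy} chooses all labels. Its \emph{payoff} is the sum of the coefficients times the signs, and the \emph{value} of the game is the maximum payoff.

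Identical rows may be assumed to take the same label in an optimal strategy, since for fixed column labels they face the same problem. The same then holds for identical columns.

\begin{lemma}\label{lem:round}
Consider a game with $Z$ present entries and at most $2^\Phi$ strategies, where $\Phi\ge1$. Suppose that its value is either at least $\Theta$ or at most $\Theta-\eta\sqrt{Z\Phi}$, where $0<\eta\le1$. Let $R=\lceil145/\eta^2\rceil$ and replace every line by $R$ copies. One can sample coefficients $\pm1$ for the $Z'=R^2Z$ present entries, and compute $\Theta'$ with $|\Theta'|\le Z'/2$, so that with probability at least $0.95$ the new value is at least $\Theta'$ if and only if the old value is at least $\Theta$.
\end{lemma}
\begin{proof}
We may assume that both thresholds lie in $[-Z,Z]$, as otherwise the answer is known. Copying the lines and halving the coefficients multiplies the value by $R^2/2$. Replace each halved coefficient by an independent random sign with that mean.

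Put $\tau=3R^{3/2}\sqrt{Z\Phi}$. By Hoeffding's inequality, the payoff of a fixed strategy changes by more than $\tau$ with probability at most $2e^{-4.5R\Phi}$. There are at most $2^{R\Phi}$ strategies, so with probability at least $0.95$ the value changes by at most $\tau$. The gap $R^2\eta\sqrt{Z\Phi}/2$ exceeds $2\tau$, and we take $\Theta'=R^2\Theta/2-\tau$.
\end{proof}

In a \emph{sign game} every line chooses a label $\pm1$, and the sign of an entry is the product of its two labels. If the present part of the coefficient matrix is $\bfW$, then the best payoff for row labels $\xi$ is $\|\xi^\intercal\bfW\|_1$. The next lemma uses a doubling trick of Alon and Naor~\cite{AN}, and a masking by few rectangles in the spirit of~\cite{CIK}.

\begin{lemma}\label{lem:sign}
Consider a sign game with $Z$ present entries and coefficients $\pm1$, and let $|\Theta|\le Z/2$. Suppose that every line has an \emph{address} contained in $[s]$, and that an entry is present exactly when its two addresses are disjoint. Then one can construct an instance of \Bool with $r=s+1$ and $k=2Z-\lceil\Theta\rceil$ that is a yes-instance if and only if the value is at least $\Theta$.
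\end{lemma}
\begin{proof}
Let $\bfS$ be the coefficient matrix, with zeros at absent entries. Put
$\tilde\bfS=\bigl(\begin{smallmatrix}\bfS&-\bfS\\-\bfS&\bfS\end{smallmatrix}\bigr)$,
where lines inherit their addresses. For binary vectors $x=(x^1,x^2)$ and $y=(y^1,y^2)$ we have $x^\intercal\tilde\bfS y=(x^1-x^2)^\intercal\bfS(y^1-y^2)$. By bilinearity, the maximum of this expression is the value of the game.

Let $\bfA$ be $0$ where $\tilde\bfS$ is $-1$, and $1$ elsewhere. For each $e\in[s]$, add $k+1$ rows and $k+1$ columns with address $\{e\}$. A new entry is $1$ exactly when its addresses intersect. Let $R_e$ be the rectangle of all entries both of whose addresses contain $e$. The union of $R_1,\dots,R_s$ and a rectangle $xy^\intercal$ on the old lines has $2Z-x^\intercal\tilde\bfS y$ errors. This proves one direction.

Conversely, let $\bfB$ be a union of $s+1$ rectangles with at most $k$ errors. For each $e$, some new row and some new column with address $\{e\}$ have no error. The rectangle covering their common entry is contained in $R_e$, and these rectangles are distinct for distinct $e$. So on the present entries $\bfB$ agrees with the one remaining rectangle. Hence $k$ is at least $2Z$ minus the value.
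\end{proof}

\begin{lemma}\label{lem:one}
A randomized polynomial-time reduction, correct with probability at least $0.9$, maps $(H,\theta)$ to an instance with $r=1$ and $N^2\le k\le\Oh(N^2)$ of both \GFA and \Bool.
\end{lemma}
\begin{proof}
Take the sign game with coefficient matrix $\bfW^H$ and $\eta=\gamma/4$. Its values in the two cases are at least $\gamma N^{3/2}/2$ apart, while $Z=CN^2$ and $\Phi=\Oh(N)$. Apply Lemma~\ref{lem:round}, and then Lemma~\ref{lem:sign} with $s=0$. The two notions of rank agree for $r=1$.
\end{proof}

\subsection{Lower bound for \GFA}

Call a function $\varrho\colon\mathbb N\to\{1,2,\dots\}$ \emph{regular} if it is nondecreasing and polynomial-time computable, and $\varrho(2k)\le2\varrho(k)$ for all $k$. Constants are regular, and so is $\lceil k^\sigma\rceil$ for rational $0\le\sigma\le1$.

\begin{theorem}\label{thm:lbgf}
Assume the randomized Gap-ETH. For every $\eps\in(0,1/2)$ there is $\delta>0$ such that, for every regular function $\varrho(k)=\Oh(k^{1/2-\eps})$, the instances of \GFA with $r=\varrho(k)$ cannot be solved in time $2^{\delta r\sqrt k}(nm)^{\Oh(1)}$.
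\end{theorem}

In a \emph{linear game} all entries are present, and there are two sets of coordinates, $G$ and $T$. Row $i$ has a fixed vector $w_i\in\F_2^G$ and chooses $x_i\in\F_2^T$. Column $j$ has a fixed vector $\tau_j\in\F_2^T$ and chooses $y_j\in\F_2^G$. The sign of $(i,j)$ is $(-1)^{\langle x_i,\tau_j\rangle+\langle w_i,y_j\rangle}$.

\begin{lemma}\label{lem:linear}
Consider a linear game with $Z$ entries and coefficients $\pm1$, and let $|\Theta|\le Z/2$. One can construct an instance of \GFA with $r\le|G|+|T|$ and $k=\lfloor(Z-\Theta)/2\rfloor$ that is a yes-instance if and only if the value is at least $\Theta$.
\end{lemma}
\begin{proof}
Write the coefficients as $(-1)^{\bfM_{ij}}$. Let $\bfP$ have rows $w_i$ and let $\bfQ$ have columns $\tau_j$. The payoffs are the numbers $Z-2\|\bfM-\bfM'\|_0$ with $\bfM'$ of the form $\mathbf X\bfQ+\bfP\mathbf Y$. Put $r=\rank\bfP+\rank\bfQ$ and
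\[
\bfA=\begin{pmatrix}\bfM&\bfP&\cdots&\bfP\\ \bfQ&0&\cdots&0\\ \vdots&\vdots&&\vdots\\ \bfQ&0&\cdots&0\end{pmatrix},
\]
with $k+1$ copies of $\bfP$ and of $\bfQ$.

The matrix $\bigl(\begin{smallmatrix}\bfM'&\bfP\\ \bfQ&0\end{smallmatrix}\bigr)$ has rank at most $r$ if and only if $\bfM'$ has the above form. To check this, change bases so that $\bfP$ and $\bfQ$ are identity matrices padded with zeros. The rank is then $r$ plus the rank of the part of $\bfM'$ outside the pivot rows of $\bfP$ and the pivot columns of $\bfQ$. Finally, any $k$ changes to $\bfA$ miss one of the last $k+1$ block rows and one of the last $k+1$ block columns.
\end{proof}

\begin{lemma}\label{lem:main}
For every integer $\Delta\ge1$ there is a constant $c$ with the following property. Let $h\ge1$ be an integer, let $p=h^\Delta$, and suppose that $N\ge cp^2h^2$. A randomized polynomial-time reduction, correct with probability at least $0.9$, maps $(H,\theta)$ to an instance of \GFA with $r\le cp$ and $(N/p)^2\le k\le c(N/p)^2$.
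\end{lemma}
\begin{proof}
Hidden constants may depend on $\Delta$. Let $b$ be the least multiple of $h$ with $p^2b\ge N$. Then $p^2b\le2N$ and $b\ge ch^2$. Put $\mathcal I=[h]^\Delta\times[b]$ and $\mathcal T=[h]^\Delta$, and apply Lemma~\ref{lem:route} to $\Omega=\mathcal I\times\mathcal T$, a product of $2\Delta+1$ sets.

\medskip\noindent\textbf{Cells and links.}
We build a linear game with rows $\Lambda\times\mathcal I$ and with $T=\Lambda\times\mathcal T$. The \emph{cell} $[\lambda,i;\mu,t]$ is the bit that row $(\lambda,i)$ chooses at coordinate $(\mu,t)$. An edge of $H'$ from $(\lambda,i,t)$ to $(\lambda',i',t')$ along an arc $a$ gives two \emph{links}.
\begin{itemize}
\item The \emph{vertical} link is satisfied if $[\lambda,i;\lambda,t]\neq[\lambda',i';\lambda,t]$.
\item The \emph{horizontal} link is satisfied if $[\lambda',i';\lambda,t]=[\lambda',i';\lambda',t']$.
\end{itemize}
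The middle cell $[\lambda',i';\lambda,t]$ belongs to this edge alone. Indeed, it determines the arc, and since $\phi_a$ is axial, $(i',t)$ equals $(i,t)$ for all edges of the arc or equals $(i',t')$ for all of them. So the maximum number of satisfied links is $|E(H')|+\mc(H')$.

\medskip\noindent\textbf{Groups.}
For each arc $a$ we split $\mathcal I$ into $p$ \emph{groups} of size $b$, so that $i$ and $i'$ as above always lie in the same group. If $\phi_a$ changes one of the first $\Delta$ coordinates of $\mathcal I$, we group by the other $\Delta-1$ of them and by the last coordinate modulo $h$. Otherwise we group by the first $\Delta$ coordinates.

Let $G$ be the set of pairs $(a,g)$ with $g$ a group of $a$. For $a=(\lambda,\lambda')$, the vectors $w$ have a $1$ at $(a,g)$ exactly on the $2b$ rows $\{\lambda,\lambda'\}\times g$.

\medskip\noindent\textbf{Columns.}
For now each column has a set of \emph{allowed} coordinates in $G$, and its label must vanish on the others. Unspecified coefficients are $0$. For each arc $a=(\lambda,\lambda')$ we create two kinds of columns.

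For each $t\in\mathcal T$ there are $2Cb$ columns whose vector $\tau$ is the unit vector at $(\lambda,t)$. Their allowed coordinates are the pairs $(a,g)$. On the rows $\{\lambda,\lambda'\}\times g$, their coefficients form the gadget of the graph of vertical links of $a$ that lie in these rows at coordinate $(\lambda,t)$. Each column can choose its sign separately for every group. So, at best, these columns earn the sum over $g$ of the $\ell_1$ norms in Lemma~\ref{lem:gadget}.

Next consider the at most $ph$ pairs $(t,t')$ that differ at most in the coordinate changed by $\phi_a$. For each there are $\lceil\sqrt{2b}\rceil$ columns whose vector $\tau$ has ones exactly at $(\lambda,t)$ and $(\lambda',t')$. They have no allowed coordinates. Their coefficient is $\sqrt{2b}/(2\lceil\sqrt{2b}\rceil)$ on each row that carries a horizontal link of $a$ between these two coordinates. A horizontal link thus earns $\sqrt{2b}/2$ if it is satisfied and $-\sqrt{2b}/2$ if not.

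There are $\Oh(p^2)$ gadgets, each with error at most $\eta(2b)^{3/2}$. So the value is a known number plus $\sqrt{2b}\,\mc(H)$, up to an error of $\Oh(\eta N\sqrt b)$. For a small constant $\eta$, the values in the two cases are $\Omega(N\sqrt b)$ apart.

\medskip\noindent\textbf{Removing the restriction.}
For each $e\in G$, add $2b$ identical rows whose vector $w$ is the unit vector at $e$. They have coefficient $1$ in the columns for which $e$ is not allowed, and $0$ in the others. Now let all columns choose their labels freely. We claim that the value is the restricted value plus the sum of the new coefficients. It is at least that, since the new rows may choose $0$.

For the converse, take an optimal strategy in which all new rows for $e$ choose the same label $x^e$. Replace every $x_i$ by $x_i+\sum_e w_i(e)x^e$ and every $y_j(e)$ by $y_j(e)+\langle x^e,\tau_j\rangle$. No sign changes, and the new rows now choose $0$. Suppose that $y_j(e)=1$ although $e$ is not allowed for $j$. Resetting this bit gains $4b$ on the new rows and loses at most $4b$ on the $2b$ old rows with $w(e)=1$. So we may reset all such bits, and the claim follows.

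\medskip\noindent\textbf{Size.}
Since $h\le\sqrt b$, the numbers of rows and of columns both lie between $pb$ and $\Oh(pb)$. Also $|G|+|T|=\Oh(p)$. Hence $Z=\Oh(p^2b^2)$, $\Phi=\Oh(p^2b)$ and $\sqrt{Z\Phi}=\Oh(N\sqrt b)$. So Lemma~\ref{lem:round} applies with a constant $R$. Lemma~\ref{lem:linear} then gives $r=\Oh(p)$ and $Z\le k\le R^2Z$, where $Z\ge(pb)^2\ge(N/p)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbgf}]
Let $\Delta=\lceil2/\eps\rceil$, and let $c$ serve as the constant in both Lemmas~\ref{lem:one} and~\ref{lem:main}. If $\varrho(N^2)<c$, use Lemma~\ref{lem:one}. By regularity, $1\le\varrho(k)=\Oh(1)$, so $\varrho(k)\sqrt k=\Oh(N)$.

Otherwise let $h$ be the largest integer such that $p=h^\Delta$ satisfies $cp\le\varrho(\lceil(N/p)^2\rceil)$. The growth bound on $\varrho$ gives $p^{2+2\eps}=\Oh(N)$. So $p^2h^2\le p^{2+\eps}=o(N)$, and Lemma~\ref{lem:main} applies for large $N$. It yields $r\le cp\le\varrho(k)$. The maximality of $h$ and regularity give $\varrho(k)=\Oh(p)$, so again $\varrho(k)\sqrt k=\Oh(N)$. In both cases the constant in this bound does not depend on $\varrho$.

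It remains to raise $r$ to $\varrho(k)$. Taking the direct sum of $\bfA$ with an all-ones $(k+1)\times(k+1)$ matrix and increasing $r$ by one gives an equivalent instance. This is because $k$ changes miss one new row and one new column. We repeat this as often as needed. For small $\delta$, an algorithm as in the theorem now contradicts Proposition~\ref{prop:gap}.
\end{proof}

\subsection{Lower bound for \Bool}

Lemma~\ref{lem:one} already excludes time $2^{o(\sqrt k)}(nm)^{\Oh(1)}$ for $r=1$. The next theorem shows that the exponential coefficient in Theorem~\ref{thm:bool} has the right base.

\begin{theorem}\label{thm:lbbool}
Assume the randomized Gap-ETH. For every $\eps>0$ and every function $f$, \Bool cannot be solved in time $f(r)\,2^{\Oh(2^{(1/2-\eps)r}\sqrt k)}(nm)^{\Oh(1)}$.
\end{theorem}
\begin{proof}
Let $\Delta=\lceil1/\eps\rceil$, let $\sigma$ be a large even constant, and let $h=\binom{\sigma}{\sigma/2}$. Hidden constants may depend on $\Delta$ but not on $\sigma$. Apply Lemma~\ref{lem:route} to $\Omega=[h]^\Delta\times[b]$ with $b=\lceil N/h^\Delta\rceil$.

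A \emph{fibre} in direction $e\in[\Delta]$ is a subset of $[h]^\Delta$ obtained by fixing all coordinates except the $e$-th. There are $b'=|\Lambda|hb$ vertices of $H'$ over each fibre. Both ends of every edge lie over a common fibre, and we assign the edge to one such fibre.

Form a sign game whose rows are the vertices of $H'$. For each fibre, add the columns of the gadget of its edges. Their entries are present only in the rows over that fibre. There are $\Delta h^{\Delta-1}$ fibres, so the value is a known number plus $\sqrt{b'}\,\mc(H)$, up to an error of $\Oh(\eta N\sqrt{b'})$. For a small constant $\eta$ the gap is $\Omega(N\sqrt{b'})$. Since $Z=\Oh(Nb')$ and $\Phi=\Oh(N)$, Lemma~\ref{lem:round} applies with $R=\Oh(1)$.

Identify $[h]$ with the family of $(\sigma/2)$-element subsets of $[\sigma]$. A row over $\alpha\in[h]^\Delta$ gets the address $\{(e',j):e'\in[\Delta],\ j\in\alpha_{e'}\}$. A column of the fibre through $\beta$ in direction $e$ gets the address $\{(e',j):e'\ne e,\ j\notin\beta_{e'}\}$. These addresses are disjoint exactly when $\alpha$ lies in the fibre. Lemma~\ref{lem:sign} gives an instance with
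\[
r=\Delta\sigma+1\qquad\text{and}\qquad k=\Oh(Nb')=\Oh(N^2/h^{\Delta-1}).
\]
As $h\ge2^\sigma/(\sigma+1)$ and $\eps\Delta\ge1$, we get $2^{(1/2-\eps)r}\sqrt k=\Oh\bigl((\sigma+1)^{\Delta}2^{-\sigma/2}N\bigr)$. For large $\sigma$ this is an arbitrarily small multiple of $N$, while $f(r)$ is a constant. This contradicts Proposition~\ref{prop:gap}.
\end{proof}

\subsection{Lower bound for \Means}

\begin{theorem}\label{thm:lbmeans}
Assume the randomized Gap-ETH. For every $\eps>0$ and every function $f$, \Means cannot be solved in time $f(r)\,2^{\Oh(r^{1/2-\eps}\sqrt k)}(nm)^{\Oh(1)}$.
\end{theorem}
\begin{proof}
We use a game in which all entries are present. Each row chooses a vector in $\{\pm1\}^r$, each column chooses an index $c\in[r]$, and the sign of an entry is the $c$-th coordinate of the row's vector. The $c$-th coordinates of all rows form the $c$-th \emph{center}. With coefficients $\pm1$, this game is an instance of \Means, and the payoff is $Z$ minus twice the cost.

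Let $\Delta=\lceil22/\eps\rceil$, let $h$ be a large constant, and let $r=h^\Delta$. Hidden constants may depend on $\Delta$ but not on $h$. Apply Lemma~\ref{lem:route} to $\Omega=[h]^\Delta\times[b]$ with $b=\lceil N/r\rceil$. The \emph{class} $\alpha\in[h]^\Delta$ consists of the $b_1=|\Lambda|b$ vertices of $H'$ over $\alpha$. Two classes form a \emph{pair} if they differ in exactly one coordinate.

Assign each edge of $H'$ to one pair that contains both its ends. Take a gadget on the $2b_1$ vertices of each pair, with $\eta=\eta_0/h$ for a small constant $\eta_0$. Put $n_1=4Cb_1$, which is twice the number of columns of a gadget. Color the class $\alpha$ by $\sum_e\alpha_e\bmod h$. The two classes of a pair then have different colors.

\medskip\noindent\textbf{Rows.}
There are $m_0=2hb_1$ \emph{variable rows}, two for each color and each index in $[b_1]$. The $j$-th vertex of a class uses the two rows with index $j$ and the color of its class. For each $(e,a)\in[\Delta]\times[h]$ there are $2m_0$ identical \emph{address rows}.

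The \emph{template} of $\alpha$ is the following vector. It is $0$ on the variable rows of the color of $\alpha$, and $(+1,-1)$ on every other couple of variable rows. On the address rows $(e,a)$ it is $+1$ if $a=\alpha_e$ and $-1$ otherwise.

\medskip\noindent\textbf{Columns.}
Each class has $\mu=\Delta h^2n_1$ identical \emph{anchor columns}, whose coefficients are its template. For each pair $\{\alpha,\alpha'\}$ and each column $w$ of its gadget there are two \emph{pair columns}. The first has coefficient $w_v/2$ on both rows of each $v\in\alpha$, coefficient $-w_v/2$ on both rows of each $v\in\alpha'$, and $0$ on the other variable rows. The second has the opposite coefficients on the variable rows. On the address rows, both have the average of the two templates.

\begin{claim}
Some optimal strategy has one center per class, and this center agrees with the nonzero entries of the template of the class. Anchor columns use the center of their class, and pair columns use a center of their pair.
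\end{claim}

To prove the claim, take an optimal strategy in which identical lines have equal labels. A center \emph{fits} a column if it agrees in sign with all nonzero address coefficients of the column. A center that does not fit loses at least $4m_0$ on the address rows, while the variable rows contribute between $-m_0$ and $m_0$. So a column uses a fitting center whenever there is one. A center fits the anchors of at most one class and the columns of at most $\Delta h^2$ pairs.

Suppose that the anchors of $u\ge1$ classes have no fitting center. Keep the centers used by the anchors of the other classes. Replace the remaining $u$ centers by the $u$ missing templates, with zeros filled arbitrarily. The anchors gain at least $4m_0\mu u$. Every pair column now has a fitting center. It can lose only if it used a fitting center that was replaced, and then it loses at most $2m_0$. The total loss is thus at most $2m_0u\Delta h^2n_1=2m_0\mu u$, which contradicts optimality.

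So the centers correspond to the classes, and the columns use them as claimed. A center is used by at most $\Delta hn_1$ pair columns, each with coefficients of absolute value at most $1/2$ on the variable rows. Its $\mu$ anchors outweigh them, so it agrees with its template. This proves the claim.

\medskip\noindent\textbf{The value.}
Every column that uses the center of $\alpha$ has equal coefficients on the two rows of a vertex $v\in\alpha$. So we may assume that this center has one value $\xi_v$ on both rows. For a gadget column $w$, put $S=\sum_{v\in\alpha}w_v\xi_v$ and $S'=\sum_{v\in\alpha'}w_v\xi_v$. On the variable rows, its two pair columns earn at best
\[
\max\{S,-S'\}+\max\{-S,S'\}=|S+S'| .
\]
All other contributions are constant. There are at most $\Delta hr$ pairs, so by Lemma~\ref{lem:gadget} the value is a known number plus $\sqrt{2b_1}\,\mc(H)$, up to an error of $\Oh(\eta_0N\sqrt b)$. For small $\eta_0$ the gap is $\Omega(rb^{3/2})$.

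Since $C=\Oh(h^5)$, there are $\Oh(h^2b)$ rows and $\Oh(h^7rb)$ columns. Thus $Z=\Oh(h^9rb^2)$ and $\Phi=\Oh(h^8rb)$, and Lemma~\ref{lem:round} applies with $R=\Oh(h^{17})$. We obtain an instance of \Means with $k\le R^2Z=\Oh(h^{43}N^2/r)$. Hence $r^{1/2-\eps}\sqrt k=\Oh(h^{-1/2}N)$, which contradicts Proposition~\ref{prop:gap} when $h$ is large.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

Under the randomized Gap-ETH, the coefficient of $\sqrt k$ in the optimal exponent is $r^{1/2+o(1)}$ for \Means, $\Theta(r)$ for \GFA, and $2^{r/2+o(r)}$ for \Bool. Three questions remain.

Our reductions need a gap in the source problem, because the gadgets and the random signs are accurate only up to a small constant fraction of the signal. Does ETH alone give the same bounds, even for $r=1$?

For \Means and \Bool the lower-order factors are undetermined. Are the optimal coefficients $\sqrt{r\log r}$ and $2^{r/2}r^{\Oh(1)}$? For \GFA, Theorem~\ref{thm:lbgf} stops short of $r=\Theta(\sqrt k)$, where Theorem~\ref{thm:gf} gives time $2^{\Oh(k)}$. Is that optimal?

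Finally, the factor $\log(r+k)$ in Theorem~\ref{thm:real} arises in guessing positions and in listing sign patterns. Can \Rig over the reals be solved with exponent $f(r)\sqrt k$?

\end{document}
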